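\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{teo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{corol}{Corollary}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ve}{\varepsilon}

\title{Complete Pole Distribution of PVI Transcendents\\ on the Universal Covering close to a Critical Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find all the poles of every non-Riccati solution of Painlev\'e VI near a critical point, for all values of the parameters and with no bound on $\arg x$. If the trace $p_{0x}$ is not $\pm2$, they are given by power series with a common radius of convergence, in variables which run over an explicit family of spirals. If $p_{0x}=\pm2$, they solve equations of Lambert type. One asymptotic law gives the number of poles on each sheet in both cases. In particular, Guzzetti's asymptotic series for the poles converges.
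\end{abstract}

\section{Introduction}

This paper concerns the movable poles of the solutions of the sixth Painlev\'e equation
\begin{multline}\tag{PVI}
y''=\frac12\Big[\frac1y+\frac1{y-1}+\frac1{y-x}\Big]y'^2-\Big[\frac1x+\frac1{x-1}+\frac1{y-x}\Big]y'\\
+\frac{y(y-1)(y-x)}{2x^2(x-1)^2}\Big[(\theta_\infty-1)^2-\theta_0^2\frac{x}{y^2}+\theta_1^2\frac{x-1}{(y-1)^2}+(1-\theta_x^2)\frac{x(x-1)}{(y-x)^2}\Big],
\end{multline}
where the $\theta_j$ are arbitrary complex numbers. The symmetries of PVI permute the critical points $0,1,\infty$, so we only consider $x=0$.

Guzzetti conjectured in \cite{G0,G1} that the poles on the universal covering accumulate at $x=0$ along spirals. This can be seen explicitly for the solutions of Picard and Hitchin \cite{Br}. In \cite{G2} he studied the poles with bounded $\arg x$ for the equation PVI$_\mu$, where $\theta_0=\theta_x=\theta_1=0$ and $\theta_\infty=2\mu$. For solutions with monodromy trace $p_{0x}=-2\cosh2\pi\nu<-2$, Theorem 1 of \cite{G2} gives two sequences of poles
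\begin{equation}\label{guz}
\xi_k(j)\sim x_k(j)-\tfrac12x_k(j)^2+\sum_{N\ge3}\Delta_N(j)\,x_k(j)^N,\qquad k\to+\infty,\quad j=1,2,
\end{equation}
where the $x_k(j)$ form geometric progressions of ratio $e^{-\pi/\nu}$. Convergence is proved there for $\mu=\frac12$, and the general PVI is sketched; see also \cite{G3}. Later, Shimomura \cite{Sh} constructed convergent expansions of the basic solutions, and proved the conjectured spiral distribution for solutions of complex power type.

Local expansions reach one spiral at a time, in a neighborhood of $0$ which depends on the spiral. To our knowledge, the full set of poles over a fixed neighborhood has not been determined outside the explicitly solvable cases. We determine it here, with no genericity assumption.

We use the known fact that a pole corresponds to a Heun equation with prescribed monodromy \cite{LLNZ,DK,XXZ}. The shape of our formula (\ref{FG}), a product of Gamma functions corrected by a power series, is familiar from the theory of classical conformal blocks \cite{NRS,LLNZ}; see \cite{BGG} for related work on zeros of tau functions. That theory is not used in the proofs. What we add is convergence, uniformity over all the spirals, completeness, and the resonant case.

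\subsection{Poles on the Universal Covering and Main Results}

The half-plane $\Re L>0$ is the universal covering of $\C\setminus\{0,1\}$, through the modular function
\[
x=\mathsf x(q)=16q\prod_{n\ge1}\Big(\frac{1+q^{2n}}{1+q^{2n-1}}\Big)^8=16q-128q^2+704q^3-\cdots,\qquad q=e^{-L}.
\]
Every solution is meromorphic in $L$. Since $\ln x=\ln16-L+O(q)$, for large $h$ the half-plane $\Re L>h$ is the universal covering of a punctured neighborhood of $x=0$. The \emph{$j$-th sheet} is the strip $(2j-1)\pi<\Im L\le(2j+1)\pi$.

If $\theta_\infty\ne1$, a pole $x=\xi$ is simple, with residue $\pm\xi(1-\xi)/(\theta_\infty-1)$. The substitution $\theta_\infty\mapsto2-\theta_\infty$ preserves PVI and exchanges these two \emph{types}. It is therefore enough to treat one of them. \emph{Unless otherwise stated, ``pole'' means a pole with the sign $+$.} If $\theta_\infty=1$, all poles are double, and there is only one type.

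A \emph{transcendent} will be any solution which is not of Riccati type. Algebraic solutions are allowed, and the Riccati solutions are discussed in Section \ref{ex}. A transcendent is determined by monodromy traces $p$ and $u_m$, $m\in\Z$, defined in Section \ref{mon}. In the usual notation, $p=-p_{0x}$ and $u_0=-p_{x1}$, while $-p_{01}$ is $u_1$ or $u_{-1}$ according to the basis of loops. The size of the monodromy on the $j$-th sheet is measured by
\[
M_j=2+|u_{-2j}|+|u_{1-2j}|.
\]

Suppose first that $p=2\cos2\pi\kappa_0\ne\pm2$. There are constants $s_\pm$ such that
\begin{equation}\label{um}
u_m=\bar u_m+s_+e^{2\pi i\kappa_0m}+s_-e^{-2\pi i\kappa_0m},
\end{equation}
where $\bar u_m$ has period two. Define
\begin{equation}\label{T}
T=T_{\theta_\infty,\theta_1}T_{\theta_0,\theta_x},\qquad
T_{\theta,\theta'}(\kappa)=\frac{2\pi\,16^{-\kappa}\,\Gamma(2\kappa)\Gamma(2\kappa+1)}{\prod_{\pm,\pm}\Gamma\big(\kappa+\frac12\pm\frac\theta2\pm\frac{\theta'}2\big)},
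\end{equation}
and, for $\kappa\in\kappa_0+\Z$,
\[
\Lambda_\kappa=\big\{\ell\in\C:\ T(\kappa)e^{2\kappa\ell}=s_+,\ \ T(-\kappa)e^{-2\kappa\ell}=s_-\big\}.
\]
We shall see that $s_+s_-=T(\kappa)T(-\kappa)$. The set $\Lambda_\kappa$ is an arithmetic progression with step $\pi i/\kappa$ if $s_+T(\kappa)\ne0$ or $s_-T(-\kappa)\ne0$, and it is empty otherwise. Thus the points $\hat x=16e^{-\ell}$, $\ell\in\Lambda_\kappa$, lie on a spiral. The spiral is a ray if $\Re\kappa=0$ and a circle if $\Im\kappa=0$.

For $0<\delta<\frac18$, let $\Omega_\delta=\{\kappa:\operatorname{dist}(\kappa,\frac12\Z)>\delta\}$.

\begin{teo}\label{t1}
There are holomorphic germs $\Phi_\kappa(q)$ at $q=0$, for $\kappa\notin\frac12\Z$, and numbers $h_0=h_0(\delta)$, all depending only on the equation, with the following properties. For every $\delta$ and every $h>0$ there are constants $K,C$, with $K=0$ when $h\ge h_0$, such that:

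\smallskip\noindent
{\rm(a)} If $\kappa\in\Omega_\delta$ and $|\kappa|>K$, then $\Phi_\kappa$ is holomorphic in $|q|<e^{-h/2}$, and
$|\Phi_\kappa(q)|\le C|q|/(1+|\kappa|^2)$.

\smallskip\noindent
{\rm(b)} For every transcendent with $\kappa_0\in\Omega_\delta$, the points
\begin{equation}\label{list}
L=\ell+\Phi_\kappa(e^{-\ell}),\qquad \kappa\in\kappa_0+\Z,\quad|\kappa|>K,\quad\ell\in\Lambda_\kappa,\quad\Re\ell>h/2,
\end{equation}
are distinct poles. In the variable $x$ they are
\begin{equation}\label{ser}
\xi=\hat x+\sum_{N\ge2}\Delta_N(\kappa)\,\hat x^N,\qquad\hat x=16e^{-\ell},
\end{equation}
and all these series converge for $|\hat x|<16e^{-h/2}$.

\smallskip\noindent
{\rm(c)} If $h\ge h_0$, every pole with $\Re L>h$ appears in (\ref{list}). If $h<h_0$, the poles with $h<\Re L\le h_0$ which are missing from (\ref{list}) number at most $C$ on each sheet, and there are none on a sheet with $M_j>C$.
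\end{teo}

The neighborhood $\Re L>h_0$ is the same for all the spirals and does not depend on $s_\pm$. If $p\notin[-2,2]$ and $s_+s_-\ne0$, then $M_j\to\infty$ as $|j|\to\infty$. In that case the theorem accounts for all but finitely many poles in \emph{every} half-plane $\Re L>h>0$.

Suppose now that $p=2\ve$ with $\ve=\pm1$. Then
\begin{equation}\label{quad}
u_{2j}=u_0+2bj-aj^2,
\end{equation}
where $a$ depends only on the equation and on $\ve$. If $a=0$, the same is true of $b^2$. Put
\[
(d,\,t,\,c)=\Big(2,\ -\frac{2\pi ib}a,\ \frac{2\pi}{\sqrt a}\Big)\ \text{ if }a\ne0,\qquad
(d,\,t,\,c)=\Big(1,\ \frac{\pi iu_0}b,\ \frac{\pi i}b\Big)\ \text{ if }a=0\ne b.
\]

\begin{teo}\label{t2}
Let $y$ be a transcendent with $p=2\ve$. If $a=b=0$, it has no poles for large $\Re L$. Otherwise the following holds.

\smallskip\noindent
{\rm(a)} There are a number $h_0$ and a countable family of functions $g(\zeta)$, holomorphic on $0<|\zeta|\le e^{-h_0/2}$ and meromorphic at $0$, such that the poles with $\Re L>h_0$ are exactly the solutions of the equations
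\begin{equation}\label{lam}
L+g(e^{-L/2})=t.
\end{equation}
The number $h_0$ and the family depend only on the equation, on $\ve$ and, when $a=0$, on the sign of $b$.

\smallskip\noindent
{\rm(b)} Apart from finitely many members, the family consists of functions $g_{n,\sigma}$, where $n$ is a large integer with $(-1)^n=\ve$, and $\sigma^d=1$. For every $h>0$ there is $K$ such that, for $n>K$, they extend holomorphically to $\Re L>h/2$ and satisfy
\begin{equation}\label{gn}
g_{n,\sigma}(e^{-L/2})=\sigma c\,e^{nL/d}\big(1+O(1/n)\big)
\end{equation}
uniformly. The solutions of the corresponding equations (\ref{lam}) are distinct poles, and they include all but finitely many of the poles with $h<\Re L\le h_0$.
\end{teo}

So the spirals are replaced by the curves $n\Re L=d\ln|L|+O(1)$.

\begin{teo}\label{t3}
For every transcendent and every $h>0$, the number $\mathcal N_j(h)$ of poles with $\Re L>h$ on the $j$-th sheet satisfies
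\[
\mathcal N_j(h)=\frac{(\ln M_j)^2}{4h^2}+O(\ln M_j),\qquad|j|\to\infty.
\]
\end{teo}

For example, $\mathcal N_j(h)\sim(2\pi j\Im\kappa_0/h)^2$ if $p\notin[-2,2]$ and $s_+s_-\ne0$. In the situation of Theorem \ref{t2}(a), $\mathcal N_j(h)\sim(d\ln|j|/2h)^2$.

\begin{corol}\label{c1}
A transcendent has no poles of either type in some half-plane $\Re L>h$ if and only if the sequence $u_m$ is bounded. This happens exactly when $-2<p<2$ or $u_{m+2}=u_m$ for all $m$. In all other cases every such half-plane contains infinitely many poles of each type.
\end{corol}

\begin{corol}\label{c2}
For all $\mu$ and $\nu$ allowed in \cite[Theorem 1]{G2}, the series (\ref{guz}) converges for large $k$, and its sum is $\xi_k(j)$.
\end{corol}

\noindent{\bf Remark.} Every transcendent is covered by Theorem \ref{t1} or Theorem \ref{t2}. We do not claim that $h_0(\delta)$ stays bounded as $\delta\to0$, and we do not describe uniformly the transition between the two theorems.

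\medskip
Section \ref{mon} translates the problem into one on a linear equation with elliptic coefficients. Section \ref{ex} contains examples. The remaining sections contain the proofs.

\section{Poles in terms of Monodromy Data}\label{mon}

Put $\vartheta=\theta_\infty-1$ and $2\varrho=1-\theta_0-\theta_x-\theta_1-\vartheta$. Then PVI is the Hamiltonian system in $(y,P)$ with Hamiltonian $\mathcal H/(x(x-1))$, where
\[
\mathcal H=y(y-1)(y-x)\Big[P^2-\Big(\frac{\theta_0}y+\frac{\theta_1}{y-1}+\frac{\theta_x-1}{y-x}\Big)P\Big]+\varrho(\varrho+\vartheta)(y-x).
\]
Its solutions give isomonodromic deformations of the equation
\begin{equation}\label{fuchs}
\Psi_{zz}+\Big[\frac{1-\theta_0}z+\frac{1-\theta_x}{z-x}+\frac{1-\theta_1}{z-1}-\frac1{z-y}\Big]\Psi_z
+\frac1{z(z-1)}\Big[\varrho(\varrho+\vartheta)-\frac{\mathcal H}{z-x}+\frac{y(y-1)P}{z-y}\Big]\Psi=0,
\end{equation}
for which $z=y$ is an apparent singularity \cite{IKSY}. This equation is unchanged by $\theta_\infty\mapsto2-\theta_\infty$. We multiply $\Psi$ by $\Theta=z^{-\theta_0/2}(z-x)^{-\theta_x/2}(z-1)^{-\theta_1/2}$. The monodromy is then unimodular, with local traces $p_j=2\cos\pi\theta_j$, $j=0,x,1,\infty$.

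Let $z(w)$ be the even elliptic function of order two with periods $2\pi i$ and $2L$ which takes the values $\infty,1,0,x$ at $w=0,\pi i,L,L+\pi i$. Put $L_m=L+m\pi i$. The segments
\[
I=\big[\tfrac L2,\ \tfrac L2+2\pi i\big],\qquad I_m=\big[\tfrac{\pi i}2,\ \tfrac{\pi i}2+2L_m\big]
\]
are mapped by $z$ to simple closed curves which move continuously with $L$. The first separates $\{0,x\}$ from $\{1,\infty\}$. The second separates $\{x,1\}$ from $\{0,\infty\}$ if $m$ is even, and $\{0,1\}$ from $\{x,\infty\}$ if $m$ is odd. We define $-p$ and $-u_m$ to be the monodromy traces along these curves. They do not depend on $L$. The Fricke trace identities \cite{Ji,IIS2} read
\begin{gather}
f(p,u_0,u_1):=p^2+u_0^2+u_1^2-pu_0u_1+Ap+B_0u_0+B_1u_1+D=0,\label{cubic}\\
u_{m+1}+u_{m-1}=pu_m-B_{m+1}.\label{rec}
\end{gather}
Here the index of $B$ is taken modulo two, and
\begin{gather*}
A=p_0p_x+p_1p_\infty,\qquad B_0=p_xp_1+p_0p_\infty,\qquad B_1=p_0p_1+p_xp_\infty,\\
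D=p_0^2+p_x^2+p_1^2+p_\infty^2+p_0p_xp_1p_\infty-4.
\end{gather*}
For $p\ne\pm2$, solving (\ref{rec}) gives (\ref{um}) with $\bar u_m=(2B_m+pB_{m+1})/(p^2-4)$.

We use the following theorem of Inaba, Iwasaki and Saito \cite{IIS1,IIS2}, valid for all values of the parameters.

\smallskip\noindent{\bf (RH)} \emph{The Riccati solutions are those whose monodromy is a singular point of the cubic surface (\ref{cubic}). Two solutions whose monodromy is the same smooth point coincide.}
\smallskip

Now let
\[
v_{\theta,\theta'}(w)=\frac{\theta^2-\frac14}{4\sinh^2\frac w2}-\frac{\theta'^2-\frac14}{4\cosh^2\frac w2},\qquad V(w)=\sum_{n\in\Z}v_n(w-nL),
\]
where $v_n=v_{\theta_\infty,\theta_1}$ for even $n$ and $v_n=v_{\theta_0,\theta_x}$ for odd $n$. The function $V$ is even and elliptic, and it depends on $L$ only through $q$. Consider Darboux's form of the Heun equation,
\begin{equation}\label{dar}
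\psi_{ww}=\big(\lambda^2+V(w)\big)\psi.
\end{equation}
Let $X(\lambda,q)$ and $U_m(\lambda,L)$ be the traces of its transfer matrices along $I$ and $I_m$. They are even entire functions of $\lambda$, and by definition
\begin{equation}\label{twist}
U_m(\lambda,L+2\pi i)=U_{m+2}(\lambda,L).
\end{equation}

\begin{prop}\label{p1}
The functions $X,U_m$ satisfy (\ref{cubic}) and (\ref{rec}) in place of $p,u_m$. A point $L$ is a pole of a transcendent if and only if there is $\lambda$ such that
\begin{equation}\label{pole}
X(\lambda,q)=p,\qquad U_0(\lambda,L)=u_0,\qquad U_1(\lambda,L)=u_1.
\end{equation}
The number $\lambda^2$ is then unique.
\end{prop}

\begin{prop}\label{p2}
Fix $h>0$.

\smallskip\noindent
{\rm(a)} $X$ is holomorphic on $\C\times\{|q|<1\}$, and for $|q|\le e^{-h}$
\[
|X(\lambda,q)-2\cos2\pi\lambda|\le C|q|\,e^{2\pi|\Im\lambda|}/(1+|\lambda|^2).
\]
{\rm(b)} Let $\Re L\ge h$, $|\Im L|\le4\pi$ and $m=0,1$. If $|\lambda|\ge1$ and $\Re(\lambda L_m)\ge0$, then uniformly
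\[
U_m=e^{2\lambda L_m}\big(1+e^{-4\lambda L_m}+O(1/\lambda)\big).
\]
If $\lambda$ stays in a bounded set, then $|U_m|\le e^{C\Re L}$.

\smallskip\noindent
{\rm(c)} As $L\to+\infty$ along the real axis, $e^{-2\lambda L}U_0(\lambda,L)\to T(\lambda)$, locally uniformly in $\Re\lambda>0$.
\end{prop}

\noindent{\it Proofs:} Section \ref{pp}.

\medskip
We also need a finiteness fact. In the o-minimal structure $\mathbb R_{\rm an,exp}$, the discrete fibres of a definable map have uniformly bounded cardinality \cite{vdDM}. This applies to a holomorphic map restricted to a compact semialgebraic set. It also applies to $L+g(e^{-L/2})$ on a half-strip $\Re L\ge h_0$, $|\Im L|\le2\pi$, with $g$ as in Theorem \ref{t2}. Here is the first consequence.

\smallskip\noindent{\bf (F)} \emph{Given $0<h<h'$ and $K$, there is $C$ with the following property. A transcendent has at most $C$ poles with $h\le\Re L\le h'$ and $|\lambda|\le K$ on each sheet, and it has none on a sheet with $M_j>C$.}
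\smallskip

Indeed, write $L=L'+2\pi ij$ with $|\Im L'|\le\pi$. By (\ref{rec}) and (\ref{twist}), condition (\ref{pole}) says that $(X,U_0,U_1)$ takes the value $(p,u_{-2j},u_{1-2j})$ at $(\lambda,L')$. This point ranges over a fixed compact set, on which the map is bounded. The fibre is discrete, because poles are isolated and $\lambda^2$ is unique.

\section{Examples}\label{ex}

\noindent{\bf The equation PVI$_\mu$.} The duplication formula gives
\[
T(\kappa)=\frac{\kappa^2\,\Gamma(\kappa)^4}{\Gamma(\kappa+\frac12+\mu)^2\,\Gamma(\kappa+\frac12-\mu)^2},\qquad
s_+s_-=\Big(\frac{p+2\cos2\pi\mu}{p-2}\Big)^2.
\]
For $\kappa=-i\nu$ and $u_{-1}=-p_{01}$, the equation $T(\kappa)e^{2\kappa\ell}=s_+$ reproduces the points $x_k(1)$, as computed from the monodromy data in \cite[Proposition 1]{G2}. The solution attached to the quantum cohomology of $CP^2$ has $\mu=-1$ and $p=7$, so $s_+s_-=81/25$. Besides the two rays found in \cite{G2}, it therefore has two spirals of poles for each nonzero integer. The number of poles of each type on the $j$-th sheet is asymptotic to $\big(4j\ln\frac{1+\sqrt5}2\big)^2/h^2$.

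\medskip\noindent{\bf Picard solutions.} For $\mu=\frac12$ we have $T=1$, and the explicit solution shows that $\Phi_\kappa=0$. Then (\ref{ser}) is the series
\[
\mathsf x(\hat x/16)=\hat x-\tfrac12\hat x^2+\tfrac{11}{64}\hat x^3-\cdots,
\]
whose radius of convergence is exactly $16$. So the constant $16$ in Theorem \ref{t1}(b) is sharp. By Theorem \ref{t1}(a), for \emph{any} PVI each $\Delta_N(\kappa)$ differs from the corresponding Picard coefficient by $O(\kappa^{-2})$. This agrees with the value of $\Delta_3(1)$ in \cite{G2}, which equals $\frac{11}{64}+\frac{(4\mu^2-1)^2}{1024(1+\nu^2)^2}$.

\medskip\noindent{\bf Riccati solutions.} These are classical functions and need none of the above. Such a solution is rational in $x$ and in the logarithmic derivative of a solution of a Gauss equation \cite{Wa,IIS2}. Near $x=0$ it is thus a rational function of $\chi=x^\alpha$ or $\chi=\ln x$, with coefficients meromorphic at $0$. By Puiseux's theorem, its poles there solve finitely many equations $\chi=g(x^{1/k})$ with $g$ meromorphic.

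\section{Proof of Propositions \ref{p1} and \ref{p2}}\label{pp}

\subsection{Proof of Proposition \ref{p1}}

We recall the Laurent expansions at a point $\xi\ne0,1$ \cite[\S46]{GLS}. If $\vartheta\ne0$, for each $\gamma\in\C$ there is one solution $y=\frac{\xi(1-\xi)}{\vartheta(x-\xi)}+\gamma+\cdots$. If $\vartheta=0$, for each $\gamma\ne0$ there is one solution $y=\gamma(x-\xi)^{-2}+\cdots$. All poles arise in this way.

Put $Y=1/y$ and $r=yP+\varrho$. Substitution gives
\[
\mathcal H=y\,r(r+\vartheta)+\mathcal H_1(x,Y,r),\qquad -x(x-1)Y'=2r+\vartheta+Y\,\partial_r\mathcal H_1,
\]
where $\mathcal H_1$ is a polynomial, quadratic in $r$, and
\[
\mathcal H_*:=\mathcal H_1(\xi,0,0)=\varrho(\varrho+\theta_1+\vartheta)-\varrho\,\xi(1-\theta_x).
\]
The second identity shows that $r$ is holomorphic at $\xi$ and that $r(\xi)=0$. Expanding one order further, we see that $\mathcal H$ has a finite limit. It equals $-\vartheta^2\gamma$ plus a function of $\xi$ if $\vartheta\ne0$, and $\mathcal H_*+\xi^2(\xi-1)^2/\gamma$ if $\vartheta=0$. Hence, as $x\to\xi$, equation (\ref{fuchs}) tends to the Heun equation
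\begin{equation}\label{heun}
\Psi_{zz}+\Big[\frac{1-\theta_0}z+\frac{1-\theta_x}{z-\xi}+\frac{1-\theta_1}{z-1}\Big]\Psi_z+\frac1{z(z-1)}\Big[\varrho(\varrho+\theta_\infty)-\frac{\mathcal H}{z-\xi}\Big]\Psi=0.
\end{equation}
This equation has the same traces $p_j,p,u_m$ as $y$.

Conversely, suppose that (\ref{heun}) has the traces of a transcendent $y$. Unless $\vartheta=0$ and $\mathcal H=\mathcal H_*$, it arises from a solution with a pole at $\xi$. By (RH) that solution is $y$, and so $\mathcal H$ is unique.

The exceptional case cannot occur. There the exponents at $\infty$ are $\varrho$ and $\varrho+1$. Substituting $z^{-\varrho}(1+O(1/z))$ shows that $\mathcal H=\mathcal H_*$ is the condition for the absence of a logarithm. The normalized monodromy at $\infty$ is then $-1$, so that $p_\infty=-2$ and $(p,u_0,u_1)=(p_1,p_0,p_x)$. All partial derivatives of $f$ vanish at this point, contrary to (RH).

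Finally, set $z=z(w)$ and $\psi=[z(z-1)(z-\xi)]^{1/4}\,\Theta\Psi$ in (\ref{heun}). The new equation has constant Wronskian, and exponents $\frac12\pm\theta_j$ at the four half-periods. So it reads $\psi_{ww}=Q\psi$, where $Q$ is even and elliptic and has the same principal parts as $V$. This is (\ref{dar}). Since $z_w^2$ is a constant multiple of $z(z-1)(z-\xi)$, the number $\lambda^2$ is a nonconstant affine function of $\mathcal H$. Each of our curves surrounds two of the points $0,\xi,1$, so the fourth root changes sign along it. Therefore $X$ and $U_m$ are the quantities $p$ and $u_m$ of (\ref{heun}). \qed

\subsection{Proof of Proposition \ref{p2}}

(a) On $I$, each term $v_n(w-nL)$ is a power series without constant term in $e^{w-nL}$ or in $e^{nL-w}$. Hence $V$ has mean zero on $I$, and $|V|\le C|q|^{1/2}$ there. Expand $X$ in powers of $V$ by successive approximations. The term of order zero is $2\cos2\pi\lambda$. The term of order one is a multiple of $\int_IV\,dw=0$. The term of order $k$ is at most
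\[
\frac1{k!}\Big(\frac{C|q|^{1/2}}{1+|\lambda|}\Big)^ke^{2\pi|\Im\lambda|}.
\]
This gives the estimate. The trace does not depend on the initial point of $I$, so $X$ is single-valued in $q$. The singularity at $q=0$ is removable.

\smallskip
(b) The angle $|\arg L_m|$ stays away from $\pi/2$, so $I_m$ stays at a positive distance from the poles of $V$. Away from its poles, $v_n(w)=O(e^{-|\Re w|})$. Thus $\sup_{I_m}|V|$ and $\int_{I_m}|V||dw|$ are bounded, and the last claim follows from Gronwall's inequality.

The vector $Z=e^{-\lambda w}(\psi+\psi_w/\lambda,\ \psi-\psi_w/\lambda)^{\mathsf T}$ satisfies
\begin{equation}\label{Z}
Z_w=\left[\begin{pmatrix}0&0\\0&-2\lambda\end{pmatrix}+\frac V{2\lambda}\begin{pmatrix}1&1\\-1&-1\end{pmatrix}\right]Z.
\end{equation}
The transfer matrix of this system along $I_m$ has trace $e^{-2\lambda L_m}U_m$. If $\Re(\lambda L_m)\ge0$, the evolution for $V=0$ has norm at most one. By successive approximations, the transfer matrix then differs from $\diag(1,e^{-4\lambda L_m})$ by at most $e^{C/|\lambda|}-1$.

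\smallskip
(c) Shift $I_0$ to $\frac{\pi i}2+[-\frac L2,\frac{3L}2]$ and cut it in the middle. On the two halves, $V$ differs from $v_0(w)$ and from $v_1(w-L)$ by $O(e^{-L/2})$ in the $L^1$ norm. The expansion just used shows that the transfer matrices of (\ref{Z}) are bounded and are Lipschitz in the potential for this norm. So we may treat each $v=v_{\theta,\theta'}$ separately, on $w=\frac{\pi i}2+s$, $|s|\le L/2$.

Cut this interval at $s=\pm R$. The two outer transfer matrices are within $O(e^{-R})$ of $\diag(1,e^{-\lambda(L-2R)})$. Letting $L$ and then $R$ tend to infinity, we find that the transfer matrix tends to $\diag(\tau,0)$. Here $\tau$ is defined as follows: the solution asymptotic to $e^{\lambda s}$ at $-\infty$ satisfies $e^{-\lambda s}\psi\to\tau$ at $+\infty$.

To compute $\tau$, put $\eta=-1/\sinh^2\frac w2=2/(1-i\sinh s)$ and $\alpha_\pm=\lambda+\frac12+\frac{\theta'\pm\theta}2$. A multiple of that solution is
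\[
\psi=\eta^\lambda(1-\eta)^{\frac14+\frac{\theta'}2}\,{}_2F_1(\alpha_+,\alpha_-;1+2\lambda;\eta).
\]
As $s$ increases, $\eta$ goes from $0$ to $0$, once counterclockwise around $1$. The factor $(1-\eta)^{\frac14+\frac{\theta'}2}$ is multiplied by $ie^{i\pi\theta'}$. By the formula for the jump across the cut \cite[15.2.3]{DLMF}, the hypergeometric function acquires the additional term
\[
-\frac{2\pi i\,\Gamma(1+2\lambda)}{\Gamma(\alpha_+)\Gamma(\alpha_-)}\,(\eta-1)^{-\theta'}\,\frac{{}_2F_1(1+2\lambda-\alpha_+,1+2\lambda-\alpha_-;1-\theta';1-\eta)}{\Gamma(1-\theta')}.
\]
As $\eta\to0$ we have $(\eta-1)^{-\theta'}\to e^{-i\pi\theta'}$. The last fraction, multiplied by $\eta^{2\lambda}$, tends to $\Gamma(2\lambda)/\prod_\pm\Gamma(1+2\lambda-\alpha_\pm)$. Finally, $\eta\sim4e^{s-i\pi/2}$ at $-\infty$ and $\eta\sim4e^{-s+i\pi/2}$ at $+\infty$. Collecting the factors gives $\tau=T_{\theta,\theta'}(\lambda)$. The convergence is locally uniform by Vitali's theorem. \qed

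\section{Proof of Theorem \ref{t1}}

Constants depend only on $\delta$, $h$ and the equation.

\medskip\noindent{\bf Step 1: the roots of $X=p$.} Let $\kappa\in\Omega_\delta$ and $p=2\cos2\pi\kappa$. The discs of radius $\delta/2$ around the points of $\pm\kappa+\Z$ are disjoint. The function
\[
2\cos2\pi\lambda-p=-4\sin\pi(\lambda-\kappa)\,\sin\pi(\lambda+\kappa)
\]
has modulus at least $C^{-1}e^{2\pi|\Im\lambda|}$ outside these discs. In the disc around $\kappa$ its modulus is at least $C^{-1}|\lambda-\kappa|e^{2\pi|\Im\lambda|}$.

Proposition \ref{p2}(a) and Rouch\'e's theorem now give a constant $K$ with the following properties for $|q|\le e^{-h}$. If $|\kappa|>K$, the equation $X=p$ has exactly one root $\lambda_\kappa(q)$ in the disc around $\kappa$. This root is holomorphic in $(\kappa,q)$, and
\begin{equation}\label{lk}
\lambda_{-\kappa}=-\lambda_\kappa,\qquad|\lambda_\kappa(q)-\kappa|\le C|q|/(1+|\kappa|^2).
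\end{equation}
Every root with $|\lambda|>K+1$ is $\pm\lambda_{\kappa'}(q)$ for a unique $\kappa'\in\kappa+\Z$, and $|\kappa'|>K$. If $h\ge h_1$, for a suitable $h_1=h_1(\delta)$, we can take $K=0$, and then \emph{every} root has this form.

\medskip\noindent{\bf Step 2: a single-valued function.} Put $\omega=e^{2\pi i\kappa}$ and evaluate the $U_m$ at $\lambda=\lambda_\kappa(q)$. By (\ref{rec}),
\begin{equation}\label{US}
U_m=\bar u_m+S(\kappa,L)\,\omega^m+S(-\kappa,L)\,\omega^{-m},\qquad
S(\kappa,L)=\frac{(U_1-\bar u_1)-\omega^{-1}(U_0-\bar u_0)}{\omega-\omega^{-1}}.
\end{equation}
By (\ref{twist}), $S(\kappa,L+2\pi i)=\omega^2S(\kappa,L)$. Hence
\[
F(\kappa,q)=e^{-2\kappa L}S(\kappa,L)
\]
is single-valued and holomorphic for $0<|q|<e^{-h}$. We claim that
\begin{equation}\label{F1}
F(\kappa,q)=1+O(1/\kappa)\qquad\text{as }|\kappa|\to\infty,\quad\Re\kappa\ge0,\quad\kappa\in\Omega_\delta,
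\end{equation}
uniformly in $q$.

To see this, choose $L$ over $q$ with $\Im L\in[-4\pi,-2\pi]$ if $\Im\kappa\ge0$, and with $\Im L\in[2\pi,4\pi]$ otherwise. For $m=0,1$ we get
\[
\Re(\kappa L_m)\ge h\Re\kappa+\pi|\Im\kappa|\ge|\kappa|/C.
\]
Since $qL_m$ is bounded, (\ref{lk}) gives $(\lambda-\kappa)L_m=O(\kappa^{-2})$. Therefore $U_m=\omega^me^{2\kappa L}(1+O(1/\kappa))$ by Proposition \ref{p2}(b). The quantities $\bar u_m$ and $\omega^k/(\omega-\omega^{-1})$, $k=0,\pm1$, are bounded on $\Omega_\delta$, and $e^{-2\kappa L}$ is exponentially small. Substituting in (\ref{US}) proves (\ref{F1}).

\medskip\noindent{\bf Step 3: the value at $q=0$.} Take $h=h_1$. The Laurent coefficients of $F$ in $q$ are holomorphic functions of $\kappa$ on the connected set $\Omega_\delta$. By (\ref{F1}), those of negative index vanish on an open subset, and hence everywhere. So $F$ is holomorphic at $q=0$ for all $\kappa\in\Omega_\delta$.

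For $\Re\kappa>0$, let $L\to+\infty$ in the identity
\[
e^{-2\kappa L}U_0=F(\kappa,q)+e^{-4\kappa L}F(-\kappa,q)+e^{-2\kappa L}\bar u_0.
\]
Proposition \ref{p2}(c) and (\ref{lk}) give $F(\kappa,0)=T(\kappa)$. By analytic continuation this holds on all of $\Omega_\delta$.

\medskip\noindent{\bf Step 4: the zeros of $F$ do not move.} Substituting (\ref{um}) in (\ref{cubic}) gives
\[
(p^2-4)\,s_+s_-=f(p,\bar u_0,\bar u_1).
\]
The same relation holds for $S(\kappa,L)S(-\kappa,L)$, which is therefore independent of $L$. Thus
\begin{equation}\label{prod}
F(\kappa,q)F(-\kappa,q)=T(\kappa)T(-\kappa)=s_+s_-.
\end{equation}

Let $\kappa_*\in\Omega_\delta$, and divide each of $F(\pm\kappa,q)$ by the highest possible power of $\kappa-\kappa_*$. By (\ref{prod}), the product of the two quotients at $\kappa=\kappa_*$ is a nonzero constant. So neither quotient vanishes there, for any $q$. Putting $q=0$, we see that the two powers are the orders of $T(\pm\kappa)$ at $\kappa_*$. Hence $F/T$ is holomorphic and has no zeros, even where $T$ vanishes. We can therefore write
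\begin{equation}\label{FG}
S(\pm\kappa,L)=T(\pm\kappa)\exp\big\{\pm2\kappa\,[L+G_\kappa(q)]\big\},\qquad G_\kappa(0)=0,\quad G_{-\kappa}=G_\kappa,
\end{equation}
where $G$ is holomorphic in $(\kappa,q)$.

Now let $h>0$ be arbitrary. By Stirling's formula, $T(\kappa)=1+O(1/\kappa)$ for $\Re\kappa\ge0$. Together with (\ref{F1}), this shows that for large $|\kappa|$ the function $G_\kappa$ extends to $|q|<e^{-h}$ and is $O(\kappa^{-2})$ there. The Schwarz lemma gives
\begin{equation}\label{Gb}
|G_\kappa(q)|\le C|q|/(1+|\kappa|^2).
\end{equation}
If $h>h_1(\delta/2)$, then (\ref{Gb}) holds for the remaining $\kappa\in\Omega_\delta$ as well, by compactness.

\medskip\noindent{\bf Step 5: the poles.} Let $y$ be a transcendent and let $\kappa\in\kappa_0+\Z$. Compare (\ref{um}) with (\ref{US}). Condition (\ref{pole}) holds with $\lambda=\pm\lambda_\kappa(q)$ if and only if $S(\pm\kappa,L)=s_\pm$. By (\ref{FG}), this is equivalent to
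\begin{equation}\label{eq}
L+G_\kappa(e^{-L})\in\Lambda_\kappa.
\end{equation}
Since poles are isolated, $\Lambda_\kappa\ne\C$. So the four numbers $s_\pm$, $T(\pm\kappa)$ do not all vanish. With (\ref{prod}), this proves the description of $\Lambda_\kappa$ given before the theorem.

Apply (\ref{Gb}) with $h/8$ in place of $h$. By Cauchy's estimate, we can arrange that
\[
|G_\kappa(e^{-L})|\le h/4,\qquad\Big|\frac d{dL}G_\kappa(e^{-L})\Big|\le\frac12\qquad\text{for }\Re L\ge h/4,\quad|\kappa|>K.
\]
For given $h$ this is achieved by increasing $K$. For $h\ge h_0$, with $h_0$ large enough, it holds with $K=0$.

The map $L\mapsto L+G_\kappa(e^{-L})$ is then injective on this half-plane. For $\Re\ell>h/2$, the map $L\mapsto\ell-G_\kappa(e^{-L})$ is a contraction of the disc $|L-\ell|\le h/4$. Its fixed point is holomorphic in $\ell$ and commutes with translation by $2\pi i$. So it has the form $\ell+\Phi_\kappa(e^{-\ell})$, and (\ref{Gb}) gives (a).

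By (\ref{eq}), the points (\ref{list}) are poles. They are distinct, because a pole determines $\lambda^2$, and hence $\kappa$ and $\ell$. The function
\[
\xi=\mathsf x\Big(\frac{\hat x}{16}\,e^{-\Phi_\kappa(\hat x/16)}\Big)
\]
is holomorphic for $|\hat x|<16e^{-h/2}$. This proves (b).

Conversely, consider a pole with $\Re L>h$ and $\lambda=\pm\lambda_\kappa(q)$, $|\kappa|>K$. The number $\ell=L+G_\kappa(q)$ has real part larger than $h/2$, so the pole appears in (\ref{list}). By Step 1 this covers all poles when $h\ge h_0$, and all poles with $|\lambda|>K+1$ in general. The rest of (c) is (F). \qed

\section{Proof of Theorem \ref{t2}}

Let $p=2\ve$ and put
\[
a=B_0+\ve B_1,\qquad b=\ve u_1-u_0+\tfrac12\ve B_1,\qquad e_0=\tfrac14B_1^2-D-4-2\ve A.
\]
Then $f(2\ve,u_0,u_1)=b^2+au_0-e_0$. By (\ref{rec}), the shift $m\mapsto m+2$ acts by
\begin{equation}\label{shift}
(u_0,\,b)\mapsto(u_0+2b-a,\ b-a).
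\end{equation}
This gives (\ref{quad}). We write $\mathcal B=\ve U_1-U_0+\frac12\ve B_1$ for the function corresponding to $b$.

\medskip\noindent{\bf Step 1: the roots of $X=2\ve$.} Let $n\ge0$ and $(-1)^n=\ve$. Then
\[
2\cos2\pi\lambda-2\ve=-4\ve\sin^2\pi(\lambda-n/2).
\]
By Proposition \ref{p2}(a), for $|q|\le e^{-h/2}$ all large roots lie, up to sign, in the discs $|\lambda-n/2|<\frac18$. For large $n$ each disc contains two roots, counted with multiplicity, and they satisfy
\begin{equation}\label{ln}
\lambda-n/2=O(|q|^{1/2}/n).
\end{equation}
For small $|q|$, all roots lie in these discs up to sign, two in each. For each fixed $n$, the Weierstrass preparation theorem shows that the two roots are holomorphic functions of $\zeta=e^{-L/2}$ near $\zeta=0$.

We need a domain which does not shrink as $n$ grows. Let $n$ be large, $|\lambda-n/2|\le\frac18$, $\Re L>h/2$ and $|\Im L|<4\pi$. Proposition \ref{p2}(b) gives
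\[
U_0=e^{2\lambda L}\big(1+O(1/n)\big),\qquad\mathcal B/U_0=e^{2\pi i(\lambda-n/2)}-1+O(1/n).
\]
Moreover, $U_0$ and $U_1$ are exponentially large in $n$. So there is a holomorphic square root $W=\sqrt{e_0-aU_0}$, constant if $a=0$, and $W/U_0=O(1/n)$. By Rouch\'e's theorem, each of the equations $\mathcal B=\pm W$ has exactly one root $\lambda_\pm(L)$ in the disc. This root is holomorphic in $L$.

These are exactly the roots of $X=2\ve$ in the disc. Indeed, $X=2\ve$ implies $\mathcal B^2=W^2$ by (\ref{cubic}). Conversely, if $\mathcal B^2=W^2$, then both $X$ and $2\ve$ are zeros of the quadratic polynomial $f(\cdot,U_0,U_1)$. The sum of its zeros is $U_0U_1-A$, which is large, whereas $X$ is bounded. Hence $X=2\ve$.

The set of roots depends only on $q$. By the identity theorem, translation by $2\pi i$ either fixes or exchanges the two functions $\lambda_\pm$. They therefore extend to $\Re L>h/2$ with period $4\pi i$.

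Use this with $h=1$ for large $n$, and treat the finitely many other $n$ by the preparation theorem. We obtain $h_0$ such that, for $\Re L\ge h_0$, the roots of $X=2\ve$ form, up to sign, countably many bounded holomorphic branches $\lambda(L)$ of period $4\pi i$.

\medskip\noindent{\bf Step 2: the poles on a branch.} Evaluate $U_0$ and $\mathcal B$ along one branch. Then $\mathcal B^2+aU_0=e_0$, and (\ref{twist}) and (\ref{shift}) give
\[
\mathcal B(L+4\pi i)=\mathcal B(L)-2a,\qquad U_0(L+4\pi i)=U_0(L)+4\mathcal B(L)-4a.
\]
Condition (\ref{pole}) says that $U_0=u_0$ and $\mathcal B=b$.

If $a\ne0$, the second equality implies the first. We put $g=-2\pi i\mathcal B/a-L$.

If $a=0\ne b$, then $\mathcal B$ is a constant equal to $\pm b$. We keep only the branches with $\mathcal B=b$; for large $n$ there is exactly one in each disc. We put $g=\pi iU_0/b-L$.

In both cases $g$ has period $4\pi i$, so it is a function of $\zeta$. It is meromorphic at $\zeta=0$, by the last claim of Proposition \ref{p2}(b). Condition (\ref{pole}) becomes (\ref{lam}). This proves (a).

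On the strip $|\Im L|\le2\pi$, estimate (\ref{ln}) gives $U_0=e^{nL}(1+O(1/n))$ along the branches $\lambda_\pm$. Since $\mathcal B=\pm W$, we get (\ref{gn}) on this strip, and then everywhere by periodicity. As $W\ne0$, the two branches never meet. So different equations give different poles, by the uniqueness of $\lambda^2$. The remaining poles with $h<\Re L\le h_0$ have bounded $\lambda$. Since $M_j\to\infty$, they are finite in number by (F). This proves (b).

Finally, let $a=b=0$. Then $e_0=0$ and $\mathcal B=0$ on every branch, so $U_0$ is a meromorphic function of $\zeta$. For large $n$ we have $|U_0|>|u_0|$ throughout $\Re L>h_0$. On each of the finitely many other branches, $U_0-u_0$ is not identically zero, because poles are isolated. Hence it has no zeros for small $\zeta\ne0$. \qed

\section{Proof of Theorem \ref{t3} and of the Corollaries}

Constants may now depend on the transcendent.

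\subsection{Proof of Theorem \ref{t3}}

\noindent{\bf Poles with bounded $\lambda$.} We show that there are $O(1)$ of these on the $j$-th sheet when $|j|$ is large. For $\Re L\le h_0$ this is (F). Consider $\Re L>h_0$.

If $p\ne\pm2$, such poles lie within a bounded distance of finitely many progressions $\Lambda_\kappa$. A progression with $\Re\kappa\ne0$ has $O(1)$ points on each sheet. One with $\Re\kappa=0$ is horizontal, and misses the sheets with large $|j|$.

If $p=\pm2$ and $(a,b)\ne(0,0)$, such poles solve finitely many equations (\ref{lam}). After a translation by a multiple of $4\pi i$, the finiteness fact of Section \ref{mon} applies.

If $p=\pm2$ and $a=b=0$, then $M_j$ is constant. There are no poles with large $\lambda$ or with large $\Re L$, so (F) proves the theorem in this case.

\medskip\noindent{\bf Large $\lambda$, $p\ne\pm2$.} Replace $(\kappa,s_+,s_-)$ by $(-\kappa,s_-,s_+)$ when $\Re\kappa<0$. We then have two sequences of indices $\kappa\in\pm\kappa_0+\Z$ with $\Re\kappa$ large and positive. The corresponding equations are $T(\kappa)e^{2\kappa\ell}=s_\pm$, where $T(\kappa)=1+O(1/\kappa)$. A sequence contributes nothing if its constant $s_\pm$ vanishes. Otherwise
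\begin{equation}\label{line}
\Re\kappa\,\Re\ell=\Im\kappa\,\Im\ell+O(1)\qquad(\ell\in\Lambda_\kappa),
\end{equation}
and the numbers $\Im\ell$ form a progression with step $\pi\Re\kappa/|\kappa|^2$.

Put $R=2\pi j\Im\kappa/h$, which is constant along each sequence. The $j$-th sheet contains $2\Re\kappa+O(1)$ points of $\Lambda_\kappa$, and all of them have real part $(hR+O(1))/\Re\kappa$. The correction $\Phi_\kappa=O(\kappa^{-2})$ does not affect these estimates. By Theorem \ref{t1}, the index $\kappa$ contributes $2\Re\kappa+O(1)$ poles if $\Re\kappa<R-C$, and none if $\Re\kappa>R+C$. Each of the $O(1)$ indices in between contributes $O(|R|+1)$ poles.

Let $R_*$ be the maximum of $0$ and of the values of $R$ for the sequences with nonzero constant. At most one of those values is positive. Summation gives $\mathcal N_j(h)=R_*^2+O(R_*+1)$. On the other hand, (\ref{um}) gives
\[
M_j\asymp1+|s_+|e^{4\pi j\Im\kappa_0}+|s_-|e^{-4\pi j\Im\kappa_0},
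\]
so $\ln M_j=2hR_*+O(1)$. The formula follows.

\medskip\noindent{\bf Large $\lambda$, $p=\pm2$.} Here $\ln M_j=d\ln|j|+O(1)$. By (\ref{gn}), a solution of (\ref{lam}) on the $j$-th sheet has $\Re L=O(\ln|j|)$. Consider the rectangle $h/2<\Re L<|j|^{1/2}$, $|\Im L-2\pi j|<2\pi$. For large $n$ and $|j|$, the equation there takes the form
\[
\sigma c\,e^{nL/d}=-2\pi ij\,\big(1+\epsilon(L)\big),\qquad|\epsilon(L)|\le\tfrac1{10},
\]
with $\epsilon$ holomorphic.

The solutions $\ell_k$ of the equation with $\epsilon=0$ are spaced by $2\pi id/n$, and they have real part $(\ln M_j+O(1))/n$. Every solution of the full equation lies in one of the disjoint discs $|L-\ell_k|<d/(2n)$. By Rouch\'e's theorem, each such disc whose closure lies in the rectangle contains exactly one solution.

There are $d$ values of $\sigma$. Hence $n$ contributes $n+O(1)$ poles if $n<h^{-1}\ln M_j-C$, none if $n>h^{-1}\ln M_j+C$, and $O(n)$ in between. Summing over the integers $n$ of one parity gives $(\ln M_j)^2/(4h^2)+O(\ln M_j)$. \qed

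\subsection{Proof of Corollary \ref{c1}}

The sequence $u_m$ is the same for the two types of poles. The description of the bounded sequences follows from (\ref{um}) and (\ref{shift}). If $u_m$ is unbounded, so is $M_j$, and Theorem \ref{t3} gives infinitely many poles of each type in every half-plane.

If $-2<p<2$, each nonempty $\Lambda_\kappa$ lies on a vertical line. By (\ref{line}), the abscissae of these lines tend to $0$ as $|\kappa|\to\infty$. So the real parts of the poles are bounded, by Theorem \ref{t1}. If $u_m$ has period two and $p\ne\pm2$, then $s_\pm=0$ and every $\Lambda_\kappa$ is empty. If $u_m$ has period two and $p=\pm2$, then $a=b=0$ and Theorem \ref{t2} applies. \qed

\subsection{Proof of Corollary \ref{c2}}

The monodromy data of the solutions in question are given in \cite[Proposition 1]{G2}. They are smooth points of the cubic, and we can take $\kappa_0=i\nu$. At the poles $\xi_k(j)$, the quantity $x\frac d{dx}(1/y)$ tends to $(-1)^{j-1}(2\mu-1)$ \cite{G2}. So for fixed $j$ and large $k$ these poles have a single type, and we apply Theorem \ref{t1} to that type.

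The corresponding points $L$ have bounded imaginary part, and their real part tends to $+\infty$. By (\ref{line}), for large $k$ they come from the index $\kappa=i\nu$. Thus $\xi_k(j)$ is the sum of (\ref{ser}) at some $\hat x_k=16e^{-\ell_k}$ with $\ell_k\in\Lambda_{i\nu}$.

The difference $\ln\hat x_k-\ln x_k(j)$ tends to $0$ and stays in a fixed coset of $(\pi/\nu)\Z$. Hence it vanishes for large $k$. By the uniqueness of asymptotic expansions, (\ref{guz}) is the convergent series (\ref{ser}). \qed

\begin{thebibliography}{99}
\bibitem{BGG} M. Bershtein, P. Gavrylenko, A. Grassi, Quantum spectral problems and isomonodromic deformations, Comm. Math. Phys. 393 (2022).
\bibitem{Br} Yu. V. Brezhnev, A $\tau$-function solution of the sixth Painlev\'e transcendent, Theor. Math. Phys. 161 (2009); arXiv:1011.1641.
\bibitem{DLMF} NIST Digital Library of Mathematical Functions, Chapter 15.
\bibitem{vdDM} L. van den Dries, C. Miller, Geometric categories and o-minimal structures, Duke Math. J. 84 (1996).
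\bibitem{DK} B. Dubrovin, A. Kapaev, A Riemann--Hilbert approach to the Heun equation, SIGMA 14 (2018), 093; arXiv:1809.02311.
\bibitem{GLS} V. I. Gromak, I. Laine, S. Shimomura, \emph{Painlev\'e Differential Equations in the Complex Plane}, de Gruyter, 2002.
\bibitem{G0} D. Guzzetti, On the critical behavior, the connection problem and the elliptic representation of a Painlev\'e VI equation, Math. Phys. Anal. Geom. 4 (2001); arXiv:1010.1330.
\bibitem{G1} D. Guzzetti, The elliptic representation of the general Painlev\'e VI equation, Comm. Pure Appl. Math. 55 (2002); arXiv:math/0108073.
\bibitem{G2} D. Guzzetti, Pole distribution of PVI transcendents close to a critical point, Physica D 241 (2012); arXiv:1104.5066.
\bibitem{G3} D. Guzzetti, A review of the sixth Painlev\'e equation, Constr. Approx. 41 (2015), 495--527; arXiv:1210.0311.
\bibitem{IIS1} M. Inaba, K. Iwasaki, M.-H. Saito, Moduli of stable parabolic connections, Riemann--Hilbert correspondence and geometry of Painlev\'e equation of type VI, Part I, Publ. RIMS 42 (2006).
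\bibitem{IIS2} M. Inaba, K. Iwasaki, M.-H. Saito, Dynamics of the sixth Painlev\'e equation, S\'emin. Congr. 14 (2006); arXiv:math/0501007.
\bibitem{IKSY} K. Iwasaki, H. Kimura, S. Shimomura, M. Yoshida, \emph{From Gauss to Painlev\'e}, Vieweg, 1991.
\bibitem{Ji} M. Jimbo, Monodromy problem and the boundary condition for some Painlev\'e equations, Publ. RIMS 18 (1982).
\bibitem{LLNZ} A. Litvinov, S. Lukyanov, N. Nekrasov, A. Zamolodchikov, Classical conformal blocks and Painlev\'e VI, JHEP 07 (2014), 144; arXiv:1309.4700.
\bibitem{NRS} N. Nekrasov, A. Rosly, S. Shatashvili, Darboux coordinates, Yang--Yang functional, and gauge theory, Nucl. Phys. B Proc. Suppl. 216 (2011).
\bibitem{Sh} S. Shimomura, The sixth Painlev\'e transcendents and the associated Schlesinger equation, Publ. RIMS 51 (2015), 417--463.
\bibitem{Wa} H. Watanabe, Birational canonical transformations and classical solutions of the sixth Painlev\'e equation, Ann. Scuola Norm. Sup. Pisa 27 (1998).
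\bibitem{XXZ} J. Xia, S.-X. Xu, Y.-Q. Zhao, Isomonodromy sets of accessory parameters for Heun class equations, Stud. Appl. Math. 146 (2021); arXiv:2101.02864.
\end{thebibliography}

\end{document}
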